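\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\twr}{twr}

\title{Sharp tower heights for counting in uniformly dense hypergraphs}
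\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiher, R\"odl, and Schacht characterized the $k$-uniform hypergraphs $F$ that appear in every large uniformly dense hypergraph of positive density $\alpha$. Their proof uses hypergraph regularity and does not say how many copies of $F$ are forced. We determine the worst case for every $k\ge 3$. The density of $F$ is always at least $1/\twr_k(\alpha^{-C})$, and for some $F$ it can be as small as $1/\twr_k(\alpha^{-c})$. For triple systems, this means that the answer is doubly exponential in a power of $1/\alpha$.

Both bounds come from a polynomial equivalence, valid for every $F$, between the counting problem and a finite Ramsey problem. For $k\ge 4$ we also show that each tower height from $1$ to $k$ is attained by some $F$.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Erd\H{o}s~\cite{Erd64} says that a $k$-uniform hypergraph ($k$-graph) $F$ appears in all large $k$-graphs of positive density exactly when $F$ is $k$-partite. Its proof gives a polynomial count: a host of density $\alpha$ contains $F$ with density at least $\alpha^{C}$, where $C$ depends only on $F$. Erd\H{o}s and S\'os~\cite{ES82} proposed restricting attention to hosts whose edges are evenly distributed. Many more hypergraphs become unavoidable under this restriction, and Reiher, R\"odl, and Schacht~\cite{RRS18} identified all of them. Does the polynomial count survive? We show that it fails badly, and we determine how badly.

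\subsection{Uniformly dense hypergraphs with few copies}

Unless we say otherwise, $k\ge 3$, and $F$ is a $k$-graph with $f$ vertices and at least one edge. A \emph{face} of a $k$-set is a subset of size $k-1$. We write $t(F,H)$ for the probability that a uniformly random map $V(F)\to V(H)$ sends every edge to an edge. For a $(k-2)$-graph $G$, let $\cK_k(G)$ be the family of $k$-sets that span cliques in $G$.

\begin{definition}[Uniformly dense hypergraph]
A $k$-graph $H$ on $n$ vertices is \emph{$(\alpha,\eta)$-dense} if every $(k-2)$-graph $G$ on $V(H)$ satisfies
\[
|E(H)\cap \cK_k(G)|\ \ge\ \alpha|\cK_k(G)|-\eta n^k .
\]
A sequence $(H_j)$ is \emph{$\alpha$-dense} if $|V(H_j)|\to\infty$ and $H_j$ is $(\alpha,\eta_j)$-dense for some $\eta_j\to0$.
\end{definition}

For $k=3$ the condition says that every vertex set $U$ spans at least $\alpha\binom{|U|}{3}-\eta n^3$ edges. This is the notion behind the uniform Tur\'an density; see the survey~\cite{Rei20}.

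\begin{definition}[Vanishing hypergraph]
A $k$-graph is \emph{vanishing} if one can order its vertices and give each $(k-1)$-set a \emph{role} in $[k]$ so that, in every edge $v_1<\dots<v_k$, the face omitting $v_i$ has role $i$.
\end{definition}

Every $k$-partite $k$-graph is vanishing, and so is every linear $k$-graph.

\begin{theorem}[Reiher, R\"odl, and Schacht~\cite{RRS18}]\label{thm:rrs}
A $k$-graph $F$ is vanishing if and only if, for each $\alpha>0$, there is some $\eta>0$ such that all sufficiently large $(\alpha,\eta)$-dense $k$-graphs contain $F$.
\end{theorem}

The paper~\cite{RRS18} treats $k=3$ in detail; for larger $k$ see also~\cite{LWZ23}. We do not use \cref{thm:rrs} in our proofs. Our subject is the following quantity.

\begin{definition}[Minimum density of $F$]
Let $\rho_F(\alpha)$ be the infimum of $\liminf_j t(F,H_j)$ over all $\alpha$-dense sequences $(H_j)$.
\end{definition}

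The function $\rho_F$ is nondecreasing, and random hypergraphs show that $\rho_F(\alpha)\le\alpha^{|E(F)|}$. The proof of \cref{thm:rrs} shows that $\rho_F(\alpha)>0$ for vanishing $F$, but it goes through the hypergraph regularity lemma.

\begin{question}\label{q:main}
How small can $\rho_F(\alpha)$ be for a vanishing $k$-graph $F$? Is it always at least a power of $\alpha$?
\end{question}

We have not seen \cref{q:main} stated in print, but its neighbors are well studied. For graphs the corresponding count is polynomial, and Kohayakawa, Nagle, R\"odl, and Schacht~\cite{KNRS10} asked for its exact exponent. The same paper shows that linear hypergraphs have the random count when the edge distribution is controlled from both sides. In additive combinatorics, Ruzsa~\cite[Problem 3.2]{CL07} asked whether Fourier uniformity forces polynomially many four-term progressions.

We answer \cref{q:main} up to the exponent at the top of a tower. Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

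\begin{theorem}[Many copies]\label{thm:lower}
For every vanishing $k$-graph $F$ there is a constant $C$ such that
\[
\rho_F(\alpha)\ \ge\ 1/\twr_k(\alpha^{-C})\qquad\text{for all }0<\alpha\le 1/3 .
\]
\end{theorem}

\begin{theorem}[Few copies]\label{thm:upper}
For every $k\ge3$ there are a vanishing $k$-graph $F$ and a constant $c>0$ such that the following hold for all sufficiently small $\alpha$.
\begin{enumerate}[(a)]
\item $\rho_F(\alpha)\le 1/\twr_k(\alpha^{-c})$.
\item There are arbitrarily large $F$-free $(\alpha,\eta)$-dense $k$-graphs with $\eta=1/\twr_k(\alpha^{-c})$.
\end{enumerate}
\end{theorem}

Thus the worst case for triple systems is $2^{-2^{\alpha^{-\Theta(1)}}}$. Part (b) shows that the parameter $\eta$ in \cref{thm:rrs} must also be tower-small.

The closest earlier result that we know is due to Conlon, Fox, Gunby, He, Mubayi, Suk, and Verstra\"ete~\cite{CFG25}. They found linear $3$-graphs $F$ whose Ramsey number against $K_n^{(3)}$ exceeds $2^{(\log n)^C}$, for any given $C$. Blowing up their examples already gives a quasipolynomially small upper bound on $\rho_F(\alpha)$ for those $F$.

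\subsection{An equivalent Ramsey problem}

The following objects are the reduced hypergraphs of Reiher, R\"odl, and Schacht (see~\cite{RRS18,Rei20}), with a weaker density requirement when $k=3$.

\begin{definition}[System]
Let $k\ge1$. A \emph{$k$-system} on $[N]$ consists of a nonempty finite set $\Omega_T$ of \emph{labels} for each $(k-1)$-set $T\subset[N]$, and a set
\[
A_e\subset\prod_{T\text{ a face of }e}\Omega_T
\]
for each $k$-set $e\subset [N]$. Write $d(e)$ for the density of $A_e$ in this product. For $s\ge k$, the system is \emph{$(\alpha,s)$-dense} if every $s$-subset of $[N]$ contains some $e$ with $d(e)\ge\alpha$.

The system \emph{supports} $F$ if there are an injection $\phi\colon V(F)\to[N]$ and labels $a_T\in\Omega_T$ such that, for each edge $e$ of $F$, the labels on the faces of $\phi(e)$ form an element of $A_{\phi(e)}$.
\end{definition}

\begin{definition}[The Ramsey function]
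For $0<\alpha\le1/3$, put $s(\alpha)=\lceil1/\alpha\rceil$ if $k=3$, and $s(\alpha)=k$ if $k\ge4$. Let $R_F(\alpha)$ be the least $N$ such that every $(\alpha,s(\alpha))$-dense $k$-system on $[N]$ supports $F$, with $R_F(\alpha)=\infty$ if there is no such $N$.
\end{definition}

It is known that systems determine the threshold density at which $F$ appears~\cite{Rei20,LWZ23}. We show that they also determine the number of copies, with only polynomial losses.

\begin{theorem}[Equivalence]\label{thm:equiv}
For every $k$-graph $F$ there is a constant $C$ such that, for all $0<\alpha\le1/3$,
\[
\rho_F(\alpha^4)\le\frac{f^2}{R_F(\alpha)}
\qquad\text{and}\qquad
\rho_F(\alpha)\ge\left(\frac{\alpha}{R_F(\alpha/8)}\right)^{C}.
\]
\end{theorem}

Two steps in our proofs are hypergraph versions of techniques that Deng, Tidor, and Zhao~\cite{DTZ25} used for Ruzsa's problem. One lets a coloring of the base select a small set in each fiber (\cref{lem:coloring}). The other recovers a finite structure by sampling from the fibers (\cref{sec:extract}). Sampling of labels also appears in Lamaison's work on palettes~\cite{Lam24}.

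\begin{theorem}\label{thm:ramsey}
For every vanishing $k$-graph $F$ there is a constant $C$ such that $R_F(\alpha)\le\twr_k(\alpha^{-C})$ for all $0<\alpha\le1/3$.
\end{theorem}

\cref{thm:lower} is immediate from \cref{thm:equiv,thm:ramsey}. Note that the label sets in a system may be arbitrarily large, so \cref{thm:ramsey} is not a statement about colorings with few colors.

\subsection{Other growth rates}

A $k$-graph is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive members share a face. For such hypergraphs there is a gap between polynomial and exponential behavior.

\begin{theorem}\label{thm:gap}
If $F$ has a tightly connected subgraph that is not $k$-partite, then there is some $c>0$ such that $\rho_F(\alpha)\le2^{-\alpha^{-c}}$ for all sufficiently small $\alpha$.
\end{theorem}

\begin{theorem}[Every height occurs]\label{thm:heights}
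Let $k\ge4$ and $1\le h\le k$. There are a vanishing $k$-graph $F$ and constants $c,C>0$ such that, for all sufficiently small $\alpha$,
\[
\twr_h(\alpha^{-c})\le 1/\rho_F(\alpha)\le\twr_h(\alpha^{-C}).
\]
\end{theorem}

\begin{remark}
Our proof of \cref{thm:lower} passes to a limit, so it gives no bound on $\eta$ to match \cref{thm:upper}(b). We also do not know which hypergraphs have which height, or whether height $2$ occurs for $k=3$.
\end{remark}

We prove the first half of \cref{thm:equiv} in \cref{sec:construct} and the second half in \cref{sec:extract}. \cref{thm:upper,thm:gap} are proved in \cref{sec:few}, using the ingredients collected in \cref{sec:blocks}. \cref{thm:ramsey} is proved in \cref{sec:ramsey}, and \cref{thm:heights} in \cref{sec:heights}.

\section{Constructing uniformly dense hypergraphs}\label{sec:construct}

A system gives a hypergraph by the standard device of labeling faces at random. Given a map $\iota\colon V\to[N]$, call a subset of $V$ \emph{transversal} if $\iota$ is injective on it.

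\begin{proposition}\label{prop:host}
Let $0<\alpha\le1/3$ and $\eta>0$, and fix an $(\alpha,s(\alpha))$-dense $k$-system on $[N]$. For every sufficiently large multiple $n$ of $N$, there exist
\begin{itemize}
\item an $(\alpha^4,\eta)$-dense $k$-graph $H$ on an $n$-set $V$,
\item a map $\iota\colon V\to[N]$ with fibers of equal size, and
\item a label $a_T\in\Omega_{\iota(T)}$ for each transversal $(k-1)$-set $T$,
\end{itemize}
such that a transversal $k$-set $e$ is an edge of $H$ if and only if the labels on its faces form an element of $A_{\iota(e)}$.
\end{proposition}

\begin{proof}
Fix $\iota$ and choose the labels independently and uniformly. The labels determine the transversal edges. We declare every non-transversal $k$-set to be an edge. For a fixed $(k-2)$-graph $G$, put $X=|E(H)\cap\cK_k(G)|$. We claim that
\begin{equation}\label{eq:mean}
\EE X\ge\alpha^4|\cK_k(G)|-\eta n^k/2 .
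\end{equation}

If $k\ge4$, every $k$-set is an edge with probability at least $\alpha$, and \eqref{eq:mean} follows. If $k=3$, then $G$ is a vertex set $U$. Write $s=s(\alpha)\le4/(3\alpha)$. When $|U|<s$, the right side of \eqref{eq:mean} is negative for large $n$. Otherwise, every $s$-subset of $U$, whether transversal or not, contains a triple that is an edge with probability at least $\alpha$. By double counting there are at least $\binom{|U|}{3}/\binom s3\ge\alpha^3\binom{|U|}3$ such triples. This proves \eqref{eq:mean}.

There are at most $n^{k-1}$ labels, and changing one of them changes $X$ by at most $n$. By McDiarmid's inequality~\cite{McD89},
\[
\PP(X\le\EE X-\eta n^k/2)\le\exp(-\eta^2n^{k-1}/2).
\]
There are at most $2^{n^{k-2}}$ choices of $G$, so a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of the first inequality in \cref{thm:equiv}]
Take an $(\alpha,s(\alpha))$-dense system on $[N]$ that does not support $F$, and let $H$ be given by \cref{prop:host}. If $\phi$ is a homomorphism from $F$ to $H$, then $\iota\circ\phi$ is not injective, since otherwise the labels would show that the system supports $F$. Hence $t(F,H)\le\binom f2/N$. As $\eta$ is arbitrary,
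\begin{equation}\label{eq:rho-N}
\rho_F(\alpha^4)\le\binom f2\Big/N.
\end{equation}
If $R_F(\alpha)$ is finite, take $N=R_F(\alpha)-1\ge R_F(\alpha)/2$. If it is infinite, let $N\to\infty$.
\end{proof}

Our examples all come from colorings.

\begin{lemma}[General construction]\label{lem:coloring}
Let $\chi$ be a coloring of the $k$-subsets of $[N]$ with $Q\ge2$ colors, and let $F'$ be a tightly connected subgraph of $F$.
\begin{enumerate}[(a)]
\item If $\chi$ has no monochromatic copy of $F'$, then $\rho_F(Q^{-4k})\le f^2/N$.
\item Suppose that no map $V(F')\to[N]$ sends all edges of $F'$ to $k$-sets of one color. Then there are arbitrarily large $F$-free $(Q^{-4k},2/N)$-dense $k$-graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Omega_T=[Q]$ and $A_e=\{(\chi(e),\dots,\chi(e))\}$, so that $d(e)=Q^{-k}$ for all $e$. If the labels on the faces of $e$ form an element of $A_e$, then each of them equals $\chi(e)$. Two such $k$-sets that share a face therefore have the same color. So if the system supports $F$, the image of $F'$ is monochromatic. Part (a) now follows from \eqref{eq:rho-N}.

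For (b), apply \cref{prop:host} with $\eta=1/N$ and delete the non-transversal edges. There are at most $\binom k2n^k/(k!\,N)\le n^k/N$ of them, so the result is $(Q^{-4k},2/N)$-dense. Suppose it contains a copy of $F$. Then $\iota$ sends the edges of that copy to $k$-sets, and edges sharing a face go to $k$-sets of the same color. Restricting to $F'$ contradicts the hypothesis.
\end{proof}

\section{Three ingredients}\label{sec:blocks}

To apply \cref{lem:coloring}, we need a tightly connected vanishing hypergraph with a very large multicolor Ramsey number. The next property is strong enough to force a large Ramsey number, and weak enough to hold in a vanishing hypergraph.

\begin{definition}[Joined hypergraph]
Let $k\ge2$. A $k$-graph is \emph{$\beta$-joined} with respect to a probability measure $\mu$ on its vertices if every vertex has measure at most $\beta$ and, for any pairwise disjoint sets $X_1,\dots,X_k$ of measure at least $\beta$, some edge meets every $X_i$. It is \emph{$\beta$-joined} if such a measure exists.
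\end{definition}

We repeatedly use the following consequence of greedy selection. If every point has measure at most $\beta$, then a set of measure at least $2j\beta$ contains $j$ disjoint subsets, each with measure in $[\beta,2\beta)$.

Put $\beta_2=1/8$ and $\beta_k=\beta_{k-1}/(8k)$ for $k\ge3$. The next lemma is an application of the stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{EHR65}). For $k=3$, Brada\v{c}, Fox, and Sudakov~\cite{BFS24} characterized the hypergraphs with doubly exponential multicolor Ramsey numbers. Stepping up for sparse hypergraphs of higher uniformity appears in~\cite{BHS25}.

\begin{lemma}\label{lem:stepup}
For all integers $k\ge2$ and $q\ge1$, the $k$-subsets of a set of size $\twr_k(q)$ can be colored with at most $2^{k-2}q$ colors so that no color class is $\beta_k$-joined.
\end{lemma}

\begin{proof}
For distinct binary strings $x,y$, let $\delta(x,y)$ be the first coordinate at which they differ.

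For $k=2$, color the pairs in $\{0,1\}^q$ by $\delta$. Each color class is bipartite. For any measure, one side has measure at least $1/2=4\beta_2$. If all points have measure at most $\beta_2$, that side contains two disjoint sets of measure at least $\beta_2$, and no edge joins them.

Now let $k\ge3$, let $M=\twr_{k-1}(q)$, and let $\psi$ be the coloring of the $(k-1)$-subsets of $[M]$ given by induction. Order $\{0,1\}^M$ lexicographically. For $x_1<\dots<x_k$, put $\delta_i=\delta(x_i,x_{i+1})$, and note that $\delta_1\ne\delta_2$. The color of $\{x_1,\dots,x_k\}$ has two entries. The first records whether $\delta_1<\delta_2$. The second is $\psi(\{\delta_1,\dots,\delta_{k-1}\})$ if the $\delta_i$ are distinct, and a fixed color of $\psi$ otherwise.

Suppose that some color class is $\beta$-joined with respect to $\mu$, where $\beta=\beta_k$. A \emph{node} is the set of all strings with a given prefix. Its \emph{$0$-child} and \emph{$1$-child} are obtained by extending the prefix by one bit.

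We first show that no node has both children of measure at least $2k\beta$. Otherwise, choose $k$ disjoint sets of measure at least $\beta$, one in the $0$-child and the rest in the $1$-child. An edge meeting all of them has $\delta_1<\delta_2$. If instead we choose two of the sets in the $0$-child and the rest in the $1$-child, an edge meeting all of them has $\delta_1>\delta_2$. These two edges cannot have the same color.

Let $D_0=\{0,1\}^M$, let $D_\ell$ be a child of $D_{\ell-1}$ of largest measure, and put $P_\ell=D_{\ell-1}\setminus D_\ell$. Let $m$ be the first index with $\mu(D_m)\le1/2$. It exists because $D_M$ is a single point. For $1\le\ell\le m$ we have $\mu(D_\ell)>1/4\ge2k\beta$, so $\mu(P_\ell)<2k\beta$ by the previous paragraph. The sets $P_1,\dots,P_m$ have total measure at least $1/2$. Hence there is a set $L\subset[m]$ with $\sum_{\ell\in L}\mu(P_\ell)\ge1/4$ such that the $P_\ell$ with $\ell\in L$ are all $0$-children or all $1$-children.

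Let $\nu$ be the probability measure on $L$ proportional to $\mu(P_\ell)$. Each point has $\nu$-measure at most $8k\beta=\beta_{k-1}$. Take disjoint $L_1,\dots,L_{k-1}\subset L$ of $\nu$-measure at least $\beta_{k-1}$. The sets
\[
\bigcup_{\ell\in L_1}P_\ell,\quad\dots,\quad\bigcup_{\ell\in L_{k-1}}P_\ell,\quad D_m
\]
are disjoint and have $\mu$-measure at least $\beta$. So our color class has an edge with one vertex in $D_m$ and one in each of $P_{\ell_1},\dots,P_{\ell_{k-1}}$, for some $\ell_i\in L_i$.

If these $P_\ell$ are $0$-children, they occur in order of increasing $\ell$, followed by $D_m$. If they are $1$-children, the order is reversed. In both cases $\{\delta_1,\dots,\delta_{k-1}\}=\{\ell_1,\dots,\ell_{k-1}\}$. Thus $\psi(\{\ell_1,\dots,\ell_{k-1}\})$ is the second entry of our fixed color. This shows that a color class of $\psi$ is $\beta_{k-1}$-joined with respect to $\nu$, a contradiction.
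\end{proof}

\begin{lemma}\label{lem:random}
For all $k\ge3$ and $0<\beta<1$, there is a vanishing $k$-graph that is $\beta$-joined with respect to the uniform measure.
\end{lemma}

\begin{proof}
Let $n\ge1/\beta$ be large, and give each $(k-1)$-subset of $[n]$ an independent uniformly random role. Declare $v_1<\dots<v_k$ to be an edge if, for each $i$, the face omitting $v_i$ has role $i$. The result is vanishing, and each $k$-set is an edge with probability $k^{-k}$.

Fix disjoint sets $X_1,\dots,X_k$ of size $t=\lceil\beta n\rceil$, and identify each with $\ZZ/t\ZZ$. Consider the $t^{k-1}$ sets $\{x_1,\dots,x_k\}$ with $x_i\in X_i$ and $\sum_i x_i=0$. No two of them share a face. So the probability that none is an edge is at most $\exp(-k^{-k}t^{k-1})$. There are at most $(k+1)^n$ choices of $X_1,\dots,X_k$. Since $k\ge3$, a union bound applies for large $n$.
\end{proof}

\begin{lemma}\label{lem:connect}
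Let $k\ge3$. Every vanishing $k$-graph $F_0$ is a subgraph of a tightly connected vanishing $k$-graph.
\end{lemma}

\begin{proof}
Add vertices $u_1,\dots,u_{k-2},w$. For each edge $e=\{v_1<\dots<v_k\}$ of $F_0$, also add \emph{private} vertices $x_1^e,\dots,x_{k-1}^e$. Order the vertices as follows: first the new vertices with subscript $1$, then those with subscript $2$, and so on up to $k-1$; then $V(F_0)$ in its given order; and finally $w$.

Starting from $e$, perform the following replacements one at a time, and add each resulting set as an edge:
\[
v_1\to x_1^e,\ \dots,\ v_{k-1}\to x_{k-1}^e,\quad v_k\to w,\quad x_1^e\to u_1,\ \dots,\ x_{k-2}^e\to u_{k-2}.
\]
Consecutive edges in this chain share a face, and every chain ends with an edge containing $\{u_1,\dots,u_{k-2},w\}$. So the new hypergraph is tightly connected.

We must check that no face is required to have two different roles. Throughout the chain of $e$, each of $v_i$, $x_i^e$, and $u_i$ is the $i$-th smallest vertex of any edge containing it, and $w$ is the $k$-th. So there is no conflict within a chain. A face containing a private vertex occurs in only one chain. Among the faces of new edges, those without private vertices are $\{v_2,\dots,v_k\}$ and $\{u_1,\dots,u_{k-2},w\}$. The former has role $1$, as it does in $F_0$. The latter has role $k-1$ in every chain.
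\end{proof}

\section{Few copies: from colorings to hypergraphs}\label{sec:few}

\begin{proof}[Proof of \cref{thm:upper}]
Write $\beta=\beta_k$. By \cref{lem:random}, there is a vanishing $k$-graph $F_0$ that is $(\beta/4)$-joined with respect to the uniform measure. By \cref{lem:connect}, it lies in a tightly connected vanishing $k$-graph $F$. For $q\ge1$, put $N=\twr_k(q)$ and $Q=2^{k-2}q$, and let $\chi$ be the coloring from \cref{lem:stepup}.

We claim that no map $\phi\colon V(F_0)\to[N]$ sends all edges of $F_0$ to $k$-sets of one color. Suppose that $\phi$ does, and let $\mu$ be the image under $\phi$ of the uniform measure.

Suppose first that some fiber of $\phi$ has measure greater than $\beta$. It contains two disjoint sets with measure in $[\beta/4,\beta/2)$. Outside these two sets we can choose $k-2$ further disjoint sets of measure at least $\beta/4$. An edge meeting all $k$ sets has two vertices in one fiber, so its image is not a $k$-set. This is impossible, and hence every point has $\mu$-measure at most $\beta$.

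Disjoint sets of $\mu$-measure at least $\beta$ have disjoint preimages of the same measure. Therefore a color class of $\chi$ is $\beta$-joined with respect to $\mu$. This contradicts \cref{lem:stepup} and proves the claim.

Both parts of \cref{lem:coloring} now apply with $F'=F$. Given a small $\alpha$, take the largest $q$ with $(2^{k-2}q)^{-4k}\ge\alpha$. Then $q\ge\alpha^{-1/(5k)}$. With $c=1/(6k)$, both $f^2/N$ and $2/N$ are at most $1/\twr_k(\alpha^{-c})$ once $\alpha$ is small enough.
\end{proof}

\begin{proof}[Proof of \cref{thm:gap}]
Choose $Q$ independent uniformly random maps $[N]\to[k]$. If $N^k(1-k!/k^k)^Q<1$, then with positive probability every $k$-set is mapped bijectively by one of them. This condition allows $N=\lfloor2^{c_kQ}\rfloor$ for some $c_k>0$. Color each $k$-set by the first such map. Every color class is $k$-partite, so it does not contain the given subgraph of $F$. Apply \cref{lem:coloring}(a) with $Q=\lfloor\alpha^{-1/(4k)}\rfloor$.
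\end{proof}

\section{Finding a homogeneous set}\label{sec:ramsey}

We prove \cref{thm:ramsey} by finding a set of indices that supports all vanishing hypergraphs on $f$ vertices. In this section $k\ge1$.

\begin{definition}[Homogeneous set]
A set $I$ of indices in a $k$-system is \emph{homogeneous} if there are labels $a_{T,i}\in\Omega_T$, for $T\in\binom I{k-1}$ and $i\in[k]$, such that every $e=\{v_1<\dots<v_k\}\subset I$ satisfies
\[
\bigl(a_{e\setminus\{v_1\},1},\ \dots,\ a_{e\setminus\{v_k\},k}\bigr)\in A_e .
\]
\end{definition}

Subsets of homogeneous sets are homogeneous, and so are all sets of size less than $k$.

\begin{lemma}\label{lem:homog}
For all $k,f\ge1$ there is a constant $C$ with the following property. If $0<\alpha\le1/2$, $s\ge k$, and $N\ge\twr_k((s/\alpha)^C)$, then every $(\alpha,s)$-dense $k$-system on $[N]$ has a homogeneous set of size $f$.
\end{lemma}

The proof follows the scheme of Erd\H{o}s and Rado~\cite{ER52}. Once the labels of role $k$ are fixed, the remaining constraints split according to the largest index of $e$, and different largest indices involve disjoint sets of labels. So we only need to know whether each group of constraints is solvable, and never which labels solve it. This is why the sizes of the label sets do not enter the bound.

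\begin{proof}
Call a $k$-set $e$ \emph{heavy} if $d(e)\ge\alpha$. We use induction on $k$.

For $k=1$ there is a single label set $\Omega_\emptyset$, and at least $N-s+1$ indices are heavy. By averaging, some label lies in $A_{\{v\}}$ for at least $\alpha(N-s+1)$ indices $v$. These indices form a homogeneous set, so $N\ge s+f/\alpha$ suffices.

Let $k\ge2$. By induction there is an integer $M\ge2/\alpha$, of size at most $\twr_{k-1}((s/\alpha)^{O(1)})$, such that every $(\alpha/2,s)$-dense $(k-1)$-system on $[M]$ has a homogeneous $f$-set. All implied constants depend only on $k$ and $f$.

We construct \emph{pivots} $v_1<\dots<v_M$, sets of \emph{candidates} $[N]=C_0\supset C_1\supset\dots\supset C_M$, and a label $a_{T,k}$ for each $(k-1)$-set $T$ of pivots. Step $j$ has three parts.
\begin{enumerate}[(i)]
\item Let $v_j=\min C_{j-1}$, and remove it from the candidates.

\item Go through the $(k-1)$-sets $T$ of pivots that contain $v_j$. Say that a candidate $z$ is \emph{compatible} with $a\in\Omega_T$ if either $T\cup\{z\}$ is not heavy, or the fiber of $A_{T\cup\{z\}}$ over $a$ has density at least $\alpha/2$. Each candidate is compatible with at least an $\alpha/2$ fraction of the labels. So we can choose $a_{T,k}$ compatible with at least an $\alpha/2$ fraction of the current candidates. Keep only those candidates.

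\item Each remaining candidate $z$ defines a $(k-1)$-system $\cA^z$ on $\{v_1,\dots,v_j\}$. The label set of a $(k-2)$-set $S$ is $\Omega_{S\cup\{z\}}$, and the set attached to a $(k-1)$-set $T$ is the fiber of $A_{T\cup\{z\}}$ over $a_{T,k}$. The \emph{type} of $z$ records which sets $T\cup\{z\}$ are heavy, and which sets of at most $f$ pivots are homogeneous in $\cA^z$. Let $C_j$ be a largest set of candidates of one type.
\end{enumerate}

There are at most $2^{M^{k-1}+(M+1)^f}$ types. Hence $|C_j|\ge\lambda(|C_{j-1}|-1)$, where
\[
\lambda=(\alpha/2)^{M^{k-2}}\,2^{-M^{k-1}-(M+1)^f}.
\]
If $N\ge(2/\lambda)^M$, then $|C_j|\ge(2/\lambda)^{M-j}$ for all $j$. In particular, the process can be completed and there is some $z^*\in C_M$. Moreover,
\[
(2/\lambda)^M\le2^{M^{O(1)}}\le\twr_k\bigl((s/\alpha)^{O(1)}\bigr).
\]
Since $v_j$ and $z^*$ both lie in $C_{j-1}$, they have the same type with respect to $v_1,\dots,v_{j-1}$.

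We claim that $\cA^{z^*}$, as a system on all $M$ pivots, is $(\alpha/2,s)$-dense. Any $s$ pivots contain a heavy $k$-set. Write it as $T\cup\{v_j\}$, where $v_j$ is its largest element. Comparing types shows that $T\cup\{z^*\}$ is heavy. Since $z^*$ is compatible with $a_{T,k}$, the set attached to $T$ in $\cA^{z^*}$ has density at least $\alpha/2$. This proves the claim.

By the choice of $M$, some $f$-set $I$ of pivots is homogeneous in $\cA^{z^*}$. For each $z\in I$, the set $\{v\in I:v<z\}$ is homogeneous in $\cA^{z^*}$. Comparing types again, it is homogeneous in $\cA^z$. Let $b^z_{S,i}\in\Omega_{S\cup\{z\}}$, for $i\in[k-1]$, be labels that witness this, and set
\[
a_{S\cup\{z\},\,i}=b^z_{S,i}.
\]
Every $(k-1)$-subset of $I$ has a unique largest element $z$, so this is well defined. For $e=T\cup\{z\}\subset I$ with $z=\max e$, the labels $b^z_{S,i}$ on the faces of $T$ form an element of the fiber of $A_e$ over $a_{T,k}$. Thus $I$ is homogeneous in the original system.
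\end{proof}

\begin{proof}[Proof of \cref{thm:ramsey}]
Apply \cref{lem:homog} with $s=s(\alpha)\le k/\alpha$ to obtain a homogeneous $f$-set $I$. Let $\phi\colon V(F)\to I$ preserve a vanishing order of $F$. If $T$ has role $i$, give $\phi(T)$ the label $a_{\phi(T),i}$. These labels show that the system supports $F$.
\end{proof}

\section{Extracting a system}\label{sec:extract}

This section proves the second inequality in \cref{thm:equiv}. We take a limit of an $\alpha$-dense sequence and condition on all the information carried by $(k-2)$-sets. The information carried by different $(k-1)$-sets then becomes independent. Sampling it produces a dense system, and this system must support $F$.

We first put the density assumption in a form that passes to the limit. For $x\in V^s$ and a $k$-set $e\subset[s]$, let $h_e(x)=1$ if $\{x_i:i\in e\}$ is an edge of $H$, and let $h_e(x)=0$ otherwise. Write $x_S=(x_i)_{i\in S}$.

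\begin{lemma}\label{lem:cylinder}
Let $0<\alpha\le1/3$ and $s=s(\alpha/8)$. Let $H$ be an $(\alpha,\eta)$-dense $k$-graph on an $n$-set $V$. For any sets $G_S\subset V^S$, indexed by $S\in\binom{[s]}{k-2}$, we have
\begin{equation}\label{eq:cylinder}
\EE_{x\in V^s}\Bigl[\prod_S1_{G_S}(x_S)\Bigl(\EE_{e\in\binom{[s]}k}h_e(x)-\frac\alpha2\Bigr)\Bigr]\ \ge\ -o(1).
\end{equation}
Here $o(1)\to0$ as $\eta\to0$ and $n\to\infty$, uniformly in the sets $G_S$.
\end{lemma}

\begin{proof}
Suppose first that $k\ge4$, so that $s=k$. Choose a uniformly random map $\tau\colon V\to[k]$. Let $G$ consist of the sets $\{x_i:i\in S\}$ with $x_S\in G_S$ and $\tau(x_i)=i$ for all $i\in S$. Since $k-2\ge2$, any two vertices of a clique in $\cK_k(G)$ lie in a common edge, and so have different values of $\tau$. Thus $\cK_k(G)$ corresponds bijectively to the tuples $x\in V^k$ with $\tau(x_i)=i$ for all $i$ and $x_S\in G_S$ for all $S$. Apply the density assumption to $G$ and average over $\tau$. Allowing for tuples with a repeated coordinate, we find that the left side of \eqref{eq:cylinder} is at least $-k^k\eta-k^2/n$.

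Now suppose that $k=3$, so that the $G_S$ are vertex sets $U_1,\dots,U_s$. Put $u_i=|U_i|/n$ and $\gamma=(6\eta+3/n)^{1/4}$. If some $u_i\le\gamma$, the left side of \eqref{eq:cylinder} is at least $-\gamma$. Otherwise it equals $u_1\cdots u_s(\bar d-\alpha/2)$, where $\bar d$ is the average edge density of $U_i\times U_j\times U_l$ over distinct $i,j,l$.

Let $h\colon V^3\to\{0,1\}$ be the edge indicator. Every vertex set $U$ satisfies
\[
\EE_{x,y,z}\,h(x,y,z)1_U(x)1_U(y)1_U(z)\ge\alpha(|U|/n)^3-\gamma^4 .
\]
The function $w=\frac\gamma s\sum_i1_{U_i}/u_i$ takes values in $[0,1]$ and has mean $\gamma$. Let $U$ contain each vertex $x$ independently with probability $w(x)$. Since $h$ vanishes on triples with a repeated coordinate, averaging over $U$ and using convexity gives
\[
\alpha\gamma^3-\gamma^4\le\EE_{x,y,z}\,h(x,y,z)w(x)w(y)w(z)\le\gamma^3(\bar d+3/s).
\]
As $3/s\le\alpha/2$, we get $\bar d-\alpha/2\ge-\gamma$, which proves \eqref{eq:cylinder}.
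\end{proof}

\begin{proof}[Proof of the second inequality in \cref{thm:equiv}]
We may assume that $N=R_F(\alpha/8)$ is finite. Put $s=s(\alpha/8)$. Let $(H_j)$ be an $\alpha$-dense sequence along which $t(F,H_j)$ converges, say to $t$. It suffices to prove that $t\ge(\alpha/N)^C$.

\smallskip
\emph{Passing to a limit.}
Choose independent uniformly random vertices $(x_i)_{i\in\ZZ}$ of $H_j$. Define a random $k$-graph on $\ZZ$ by declaring $e$ to be an edge if $\{x_i:i\in e\}\in E(H_j)$. After passing to a subsequence, these random $k$-graphs converge in distribution to a random $k$-graph $\bH$ on $\ZZ$. The law of $\bH$ is invariant under pulling back by any injection $\ZZ\to\ZZ$. From now on, $h_e$ denotes the indicator that $e$ is an edge of $\bH$. For every injection $\phi\colon V(F)\to[N]$ we have $t=\EE\prod_{e\in E(F)}h_{\phi(e)}$.

Let $Z$ be the set of nonpositive integers. For $S\subset[N]$, let $\xi_S$ be the subgraph of $\bH$ induced on $S\cup Z$, and let $\cF_S$ be the $\sigma$-algebra that it generates. \cref{lem:indep} in the appendix says that, for every bounded $\cF_S$-measurable $X$ and all $T_1,\dots,T_r\subset[N]$,
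\begin{equation}\label{eq:indep}
\EE\Bigl[X\Bigm|\bigvee_i\cF_{T_i}\Bigr]=\EE\Bigl[X\Bigm|\bigvee_i\cF_{S\cap T_i}\Bigr].
\end{equation}
Define
\[
\cB=\bigvee_{|S|=k-2}\cF_S,\qquad\cC=\bigvee_{|T|=k-1}\cF_T,\qquad p_e=\EE[h_e\mid\cC],\qquad\bar p_e=\EE[h_e\mid\cB].
\]
We need three facts.
\begin{enumerate}[(i)]
\item Each $p_e$ equals $\varphi_e\bigl((\xi_T)_{T\text{ a face of }e}\bigr)$ for some Borel function $\varphi_e$ with values in $[0,1]$. Moreover, $t=\EE\prod_{e\in E(F)}p_{\phi(e)}$ for every injection $\phi$.
\item The variables $\xi_T$ with $|T|=k-1$ are conditionally independent given $\cB$.
\item Almost surely, every $s$-subset of $[N]$ contains a $k$-set $e$ with $\bar p_e\ge\alpha/2$.
\end{enumerate}

For (i), apply \eqref{eq:indep} with $S=e$. It shows that $p_e$ is the conditional expectation of $h_e$ given the $\xi_T$ on the faces of $e$. It also shows that this conditional expectation is unchanged if we condition on $\cC$ together with all $\cF_{e'}$ for $k$-sets $e'\ne e$. So we may replace the factors $h_{\phi(e)}$ by $p_{\phi(e)}$ one at a time.

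For (ii), apply \eqref{eq:indep} with $S=T$. The conditional expectation of a bounded function of $\xi_T$, given $\cB$ and all the other $\xi_{T'}$, is $\cB$-measurable.

For (iii), fix an $s$-set $I$ and let $\cB_I$ be generated by the $\cF_S$ with $S\in\binom I{k-2}$. By \eqref{eq:indep}, we have $\bar p_e=\EE[h_e\mid\cB_I]$ for every $e\subset I$. Consider an event $B=\bigcap_{S\in\binom I{k-2}}B_S$, where $B_S$ depends only on the edges inside $S\cup Z'$ for some finite $Z'\subset Z$. In $H_j$, once the vertices $(x_i)_{i\in Z'}$ are fixed, each $B_S$ becomes a condition on $x_S$. Applying \cref{lem:cylinder} and letting $j\to\infty$ gives
\[
\EE\Bigl[1_B\Bigl(\binom sk^{-1}\sum_{e\in\binom Ik}h_e-\frac\alpha2\Bigr)\Bigr]\ge0 .
\]
Finite disjoint unions of such events form an algebra that generates $\cB_I$, so the inequality holds for all $B\in\cB_I$. Hence the average of $\bar p_e$ over $e\in\binom Ik$ is almost surely at least $\alpha/2$, which proves (iii).

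\smallskip
\emph{Sampling the labels.}
Let $m=\lceil128kN^k/\alpha^2\rceil$. Conditionally on $\cB$, take independent samples $\xi_{T,a}$ for $T\in\binom{[N]}{k-1}$ and $a\in[m]$, where $\xi_{T,a}$ has the conditional law of $\xi_T$. By (ii), for any choice of $a_T\in[m]$, the family $(\xi_{T,a_T})_T$ has the same conditional law as $(\xi_T)_T$. Define a random system by $\Omega_T=[m]$ and
\[
A_e=\bigl\{(a_T)_{T\text{ a face of }e}:\ \varphi_e\bigl((\xi_{T,a_T})_T\bigr)\ge\alpha/4\bigr\}.
\]
Then
\[
\EE[d(e)\mid\cB]=\PP(p_e\ge\alpha/4\mid\cB)\ge\bar p_e-\alpha/4 .
\]
For two tuples in $[m]^k$ that differ in every coordinate, the events of belonging to $A_e$ are conditionally independent. So the conditional variance of $d(e)$ is at most $k/m$. By Chebyshev's inequality, with probability at least $1-64kN^k/(\alpha^2m)\ge1/2$, every $e$ satisfies $d(e)\ge\bar p_e-3\alpha/8$. In that case (iii) shows that the system is $(\alpha/8,s)$-dense, and so it supports $F$.

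\smallskip
\emph{Counting.}
Write $r=|E(F)|$. There are at most $N^fm^{kr}$ ways to choose an injection $\phi$ together with labels on the faces of the edges of $\phi(F)$. By (i) and Markov's inequality, each choice witnesses that the system supports $F$ with probability
\[
\PP\bigl(p_{\phi(e)}\ge\alpha/4\text{ for all }e\in E(F)\bigr)\le(4/\alpha)^r\,t .
\]
Therefore $1/2\le N^fm^{kr}(4/\alpha)^rt$. This gives $t\ge(\alpha/N)^C$ for a constant $C$ depending only on $F$.
\end{proof}

\section{Intermediate heights}\label{sec:heights}

\begin{proof}[Proof of \cref{thm:heights}]
For $h=1$ take a single edge, for which $\rho_F(\alpha)=\alpha$. For $h=k$ use \cref{thm:lower,thm:upper}. So assume that $2\le h\le k-1$.

\smallskip
\emph{The hypergraph.}
By Ramsey's theorem, choose $t$ so that every coloring of $K_t^{(h)}$ with $\binom kh$ colors has a monochromatic clique on at least $1/\beta_h$ vertices. Such a clique is $\beta_h$-joined with respect to the uniform measure.

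Form an $(h+1)$-graph $F_0$ by adding a separate new vertex to each edge of $K_t^{(h)}$, and place the new vertices last in the order. Then $F_0$ is vanishing. Let $F_1$ be the tightly connected vanishing $(h+1)$-graph built from $F_0$ in the proof of \cref{lem:connect}. Let $Y$ consist of the vertices added to $K_t^{(h)}$ in forming $F_0$, together with the vertex $w$ from that proof. Then $Y$ is a final segment of the order, and every edge of $F_1$ meets $Y$ in exactly one vertex.

Obtain $F$ by adding the same set $W$ of $k-h-1$ new vertices to every edge of $F_1$, and place $W$ last. A face that omits a vertex of $W$ lies in only one edge of $F$. It follows that $F$ is vanishing. It is also tightly connected.

\smallskip
\emph{The upper bound on $\rho_F$.}
Let $\psi$ be the coloring of the $h$-subsets of $[N]$ from \cref{lem:stepup}, where $N=\twr_h(q)$. Color each $k$-set by the set of $\psi$-colors of its $h$-subsets. This uses $q^{O(1)}$ colors. In a monochromatic copy of $F$, the edges of the underlying $K_t^{(h)}$ would receive at most $\binom kh$ colors under $\psi$. By the choice of $t$, some color class of $\psi$ would then be $\beta_h$-joined, which is impossible. \cref{lem:coloring}(a) now gives $\rho_F(\alpha)\le1/\twr_h(\alpha^{-c})$.

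\smallskip
\emph{The lower bound on $\rho_F$.}
By \cref{thm:equiv}, it suffices to show that $R_F(\alpha)\le\twr_h(\alpha^{-O(1)})$. Since $k\ge4$, we are given a $k$-system in which $d(e)\ge\alpha$ for all $e$.

Reserve a set $W'$ of $|W|$ indices for $W$. Define an $(h+1)$-system on the remaining indices, which we rename $[N']$, as follows. Put $\Omega'_T=\Omega_{T\cup W'}$, and let $A'_e$ be the projection of $A_{e\cup W'}$ to the faces that contain $W'$. All densities in this system are at least $\alpha$. If it supports $F_1$, then the original system supports $F$, because each face that omits a vertex of $W$ lies in only one edge.

By \cref{lem:homog}, choose $M\le\twr_h(\alpha^{-O(1)})$ so that every $(\alpha/2,h)$-dense $h$-system on $[M]$ has a homogeneous $f$-set. For each index $z>M$, define an $h$-system on $[M]$. The label set of an $(h-1)$-set $S$ is $\Omega'_{S\cup\{z\}}$. The set attached to an $h$-set $T$ consists of those tuples that at least an $\alpha/2$ fraction of the labels in $\Omega'_T$ complete to an element of $A'_{T\cup\{z\}}$. This set has density at least $\alpha/2$. So there is a homogeneous $f$-set $I_z$, witnessed by labels $b^z_{S,i}$.

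Now choose labels $a_T\in\Omega'_T$, for $T\in\binom{[M]}h$, independently and uniformly. Call $z$ \emph{good} if, for every $h$-set $T\subset I_z$, the label $a_T$ completes the corresponding tuple of labels $b^z_{S,i}$ to an element of $A'_{T\cup\{z\}}$. Each $z$ is good with probability at least $(\alpha/2)^{f^h}$. Suppose that
\[
N'\ge M+fM^f(2/\alpha)^{f^h}.
\]
Then for some choice of the $a_T$ there are $f$ good indices $z$ that have the same set $I_z=I$.

Map $V(F_1)\setminus Y$ into $I$, preserving the order, and map $Y$ injectively to these good indices. Label an image face $T\subset I$ by $a_T$. Label an image face $S\cup\{z\}$ of role $i\le h$ by $b^z_{S,i}$. These labels show that the $(h+1)$-system supports $F_1$. Since $h\ge2$, the required value of $N'$ is at most $\twr_h(\alpha^{-O(1)})$.
\end{proof}

\appendix

\section{Conditional independence}

The identity \eqref{eq:indep} is a standard fact about exchangeable random hypergraphs; see Tao~\cite{Tao07} and Austin~\cite{Aus08}. We include its short proof, using the notation of \cref{sec:extract}.

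\begin{lemma}\label{lem:indep}
Let $S,T_1,\dots,T_r\subset[N]$. Put $\cG=\bigvee_i\cF_{T_i}$ and $\cG'=\bigvee_i\cF_{S\cap T_i}$. Then $\EE[X\mid\cG]=\EE[X\mid\cG']$ for every bounded $\cF_S$-measurable $X$.
\end{lemma}

\begin{proof}
By approximation in $L^2$, we may assume that $X$ depends only on the edges inside $S\cup Z'$ for some finite $Z'\subset Z$. Choose an injection $\pi\colon\ZZ\to S\cup Z$ that fixes $S\cup Z'$ pointwise. Let $\bH^\pi$ be the pullback of $\bH$ by $\pi$. It has the same law as $\bH$, and $X$ takes the same value on both.

Let $\cG^\pi$ be defined from $\bH^\pi$ in the way that $\cG$ is defined from $\bH$. Since $\pi(T_i\cup Z)\subset(S\cap T_i)\cup Z$, we have $\cG^\pi\subset\cG'$. Therefore
\[
\bigl\|\EE[X\mid\cG]\bigr\|_2=\bigl\|\EE[X\mid\cG^\pi]\bigr\|_2\le\bigl\|\EE[X\mid\cG']\bigr\|_2 .
\]
On the other hand, $\cG'\subset\cG$, so $\EE[X\mid\cG']$ is an orthogonal projection of $\EE[X\mid\cG]$. The two must be equal.
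\end{proof}

\end{document}
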